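\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Global uniqueness for nonlocal diffusion by short pulses]
{A short proof of global uniqueness in the Calder\'on problem
for a nonlocal diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin, Railo and Zimmermann showed that the partial exterior
Dirichlet-to-Neumann map of a nonlocal diffusion equation determines a
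time-dependent isotropic conductivity in the whole space. We give a short proof
of their theorem. Exterior data of short duration barely excite the interior, so
the measurements reveal the energy form on the measurement set, one time at a
time. This form determines the conductivity everywhere by a classical property
of Riesz potentials, which we also prove. No Liouville reduction, Runge
approximation or Carleman estimate is needed. The proof applies to all uniformly
elliptic measurable conductivities, all orders $0<s<1$ and arbitrary open sets
in any dimension.

\medskip
\noindent{\bf Keywords.} Calder\'on problem, nonlocal diffusion, fractional
conductivity equation, exterior determination, Riesz potential.

\noindent{\bf Mathematics Subject Classification (2020)}: Primary 35R30;
secondary 35R11, 31B20.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calder\'on's problem \cite{Cal06} is to recover the conductivity of a body from
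voltages and currents on its boundary. Uniqueness for smooth conductivities in
dimensions $n\ge3$ is due to Sylvester and Uhlmann \cite{SU87}, and for bounded
measurable ones in the plane to Astala and P\"aiv\"arinta \cite{AP06}.

In the nonlocal versions of the problem, the measurements are made in an open
subset of the exterior. Ghosh, Salo and Uhlmann \cite{GSU20} treated the
fractional Schr\"odinger equation by means of the \emph{unique continuation
property} (UCP) of the fractional Laplacian and Runge approximation. The
elliptic fractional conductivity equation was then studied through a Liouville
reduction in \cite{Cov20,CRZ22,RZ22}, and recently for $L^\infty$ conductivities
in \cite{UZ26}. Lin, Railo and Zimmermann \cite{LRZ25} proved global uniqueness
for the corresponding diffusion equation with a time-dependent conductivity. The
purpose of this note is to show that the time variable can be used to give a
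much simpler proof of their theorem.

\subsection{Mathematical modeling and main results}

Let $n\ge1$, $0<s<1$ and $0<T<\infty$. Let $\Omega\subset\R^n$ be open, and
write $\Omega_e:=\R^n\setminus\overline\Omega$ and $A_T:=A\times(0,T)$ for
$A\subset\R^n$. By a \emph{conductivity} we mean a Borel function $\gamma$ such
that, for some $\gamma_0>0$,
\begin{equation}\label{ellipticity}
  \gamma_0\le\gamma\le\gamma_0^{-1}\quad\text{in }\R^n_T.
\end{equation}
Put $a:=\gamma^{1/2}$ and $K(z):=C_{n,s}|z|^{-n-2s}$, where $C_{n,s}>0$ is the
usual constant of the fractional Laplacian. The \emph{energy form} at time $t$ is
\begin{equation}\label{form}
  B_\gamma(t;u,v):=\frac12\int_{\R^{2n}}a(x,t)a(y,t)
  \big(u(x)-u(y)\big)\big(v(x)-v(y)\big)K(x-y)\,dxdy.
\end{equation}
As in \cite{LRZ25}, the operator associated with this form is denoted by
$\Div_s(\Theta_\gamma\nabla^s\,\cdot\,)$. For $f\in C_c^\infty((\Omega_e)_T)$,
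let $u_f$ be the solution (see Section~\ref{sec: forward}) of
\begin{equation}\label{equation}
  \begin{cases}
    \partial_tu+\Div_s(\Theta_\gamma\nabla^su)=0&\text{in }\Omega_T,\\
    u=f&\text{in }(\Omega_e)_T,\\
    u(\cdot,0)=0&\text{in }\Omega.
  \end{cases}
\end{equation}
The \emph{Dirichlet-to-Neumann (DN) map} is given by
\begin{equation}\label{DN}
  \langle\Lambda_\gamma f,g\rangle:=\int_0^TB_\gamma\big(t;u_f(t),g(t)\big)\,dt,
  \qquad f,g\in C_c^\infty((\Omega_e)_T).
\end{equation}

\begin{theorem}[Global uniqueness]\label{thm: global}
Let $\Omega\subset\R^n$ be open, let $W\subset\Omega_e$ be open and nonempty,
and let $\gamma_1,\gamma_2$ be conductivities. If
\begin{equation}\label{same DN}
  \Lambda_{\gamma_1}f|_{W_T}=\Lambda_{\gamma_2}f|_{W_T}
  \quad\text{for all }f\in C_c^\infty(W_T),
\end{equation}
then $\gamma_1=\gamma_2$ a.e.\ in $\R^n_T$. In particular, if $\gamma_1$ and
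$\gamma_2$ are continuous, they agree everywhere in $\R^n_T$.
\end{theorem}

This contains the main result of \cite{LRZ25} (Theorem~1.1 of the arXiv
version). There it is also assumed that $\Omega$ is bounded in one direction,
that $s<n/2$, and that the $\gamma_j$ are continuous, $C^1$ in time with bounded
time derivative, smooth in $W_T$, and satisfy
$\gamma_j^{1/2}-1\in C([0,T];H^{4s+\eps,\frac n{2s}}(\R^n))$ for some $\eps>0$.
None of these conditions is used below.

The first step is an exterior determination result which recovers the energy
form on $W$, and with it the values of $\gamma$ there.

\begin{theorem}[Exterior determination]\label{thm: exterior}
Under the assumptions of Theorem~\ref{thm: global}, for a.e.\ $t\in(0,T)$ one has
\begin{equation}\label{same form}
  B_{\gamma_1}(t;\phi,\psi)=B_{\gamma_2}(t;\phi,\psi)
  \quad\text{for all }\phi,\psi\in C_c^\infty(W),
\end{equation}
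and $\gamma_1(\cdot,t)=\gamma_2(\cdot,t)$ a.e.\ in $W$.
\end{theorem}

\noindent\textbf{Ideas of the proof.}
For data $f=\eta(t)\phi(x)$, the pairing $\langle\Lambda_\gamma f,f\rangle$
equals $\int\eta^2B_\gamma(t;\phi,\phi)\,dt$ up to an error
$O(\|\eta\|_{L^1}^2)$. A short pulse $\eta$ with $\|\eta\|_{L^2}=1$ has small
$L^1$ norm, and this gives \eqref{same form}. From then on the equation plays no
role. Test functions with disjoint supports yield the product $a(x,t)a(y,t)$ for
$x,y\in W$, hence $a$ in $W$. What is left of the form is a Riesz potential of
the values of $a$ outside $W$, and this potential determines them.

\medskip
\noindent\textbf{Relation to earlier work.}
The proof in \cite{LRZ25} uses exterior data concentrating in space, a spacetime
Liouville reduction, nonlocal Neumann derivatives, an integral identity, Runge
approximation for the equation and its adjoint, and two versions of the UCP. For
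the elliptic equation, Railo and Zimmermann \cite{RZ22} found a proof without
Runge approximation, and Uhlmann and Zimmermann \cite{UZ26} removed the Liouville
reduction as well. The latter argument is the closest to ours. It determines
$\gamma$ in $W$ by concentration at Lebesgue points, shows by a first application
of the UCP that the solutions satisfy $a_1u_1=a_2u_2$, and ends with a second
application of the UCP to $a_1-a_2$. We share its last step. Short pulses make
the first two steps unnecessary, since no solutions are left to compare.

The other ingredients are known. Estimate \eqref{separated bound} is a variant of
\cite[Lemma~3.1]{RZ22}. That lemma is combined in \cite{LRZ25} with the $L^2$
norm in time, and our gain comes from using the $L^1$ norm. Reading a jump kernel
from functions with disjoint supports, and a killing term from the remainder, is
the idea of the Beurling--Deny decomposition \cite[Section~3.2]{FOT11}. See
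\cite{Lin26} for another use of the off-diagonal kernel in an inverse problem.
Lemma~\ref{lem: Riesz} goes back to M.~Riesz \cite{Rie38} and is a case of the
UCP in \cite{UZ26}. Its proof below combines differentiation of the kernel and
polynomial approximation, as in \cite{IM20,AS25}, with a passage to the heat
kernel in the spirit of \cite{GU21,FGKU21}. Apart from textbook analysis, the
only result that we use without proof is Lions' theorem
(Proposition~\ref{prop: Lions}).

\subsection{Organization of the article}
Section~\ref{sec: prelim} fixes the functional setting. Section~\ref{sec: forward}
solves \eqref{equation} and proves the pulse estimate. Theorems~\ref{thm: exterior}
and~\ref{thm: global} are proved in Sections~\ref{sec: exterior}
and~\ref{sec: global}.

\section{Preliminaries}\label{sec: prelim}

All conductivities, data and solutions are real-valued.

\subsection{Fractional Sobolev spaces and the energy form}
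The space $H^s(\R^n)$ is the separable Hilbert space with norm given by
\[
  \|u\|_{H^s}^2:=\|u\|_{L^2}^2+[u]^2,\qquad
  [u]^2:=\frac12\int_{\R^{2n}}|u(x)-u(y)|^2K(x-y)\,dxdy.
\]
The closure of $C_c^\infty(\Omega)$ in it is $\widetilde H^s(\Omega)$. Elements
of $\widetilde H^s(\Omega)$ vanish a.e.\ outside $\Omega$. The form
$B_\gamma(t;\cdot,\cdot)$ is symmetric, it is measurable in $t$ by Fubini's
theorem, and \eqref{ellipticity} gives
\begin{equation}\label{bounds}
  |B_\gamma(t;u,v)|\le\gamma_0^{-1}[u][v],\qquad
  B_\gamma(t;u,u)\ge\gamma_0[u]^2.
\end{equation}

\begin{lemma}[Separated supports]\label{lem: separated}
Let $\phi\in C_c^\infty(\R^n)$ and $d>0$. If $v\in H^s(\R^n)$ vanishes a.e.\ in
$\{y:\dist(y,\supp\phi)<d\}$, then for all $t\in(0,T)$
\begin{equation}\label{separated formula}
  B_\gamma(t;\phi,v)=-\int_{\R^{2n}}a(x,t)a(y,t)\phi(x)v(y)K(x-y)\,dxdy
\end{equation}
and
\begin{equation}\label{separated bound}
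  |B_\gamma(t;\phi,v)|\le M\|v\|_{L^2},\qquad
  M:=\gamma_0^{-1}\|\phi\|_{L^1}\|K\|_{L^2(\{|z|\ge d\})}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Only pairs with $|x-y|\ge d$ contribute to the integral in
\eqref{separated formula}. By the Cauchy--Schwarz inequality in $y$, it converges
absolutely and is at most $M\|v\|_{L^2}$ in modulus. Since $\phi v=0$ a.e.,
\[
  \big(\phi(x)-\phi(y)\big)\big(v(x)-v(y)\big)=-\phi(x)v(y)-\phi(y)v(x).
\]
By symmetry the two terms contribute equally to \eqref{form}.
\end{proof}

\subsection{Abstract parabolic equations}
For the following theorem of J.-L.~Lions, see
\cite[Chapter~XVIII, \S\S1 and~3]{DL92}.

\begin{proposition}\label{prop: Lions}
Let $V\subset H$ be separable real Hilbert spaces with dense continuous
inclusion. Let $b(t;\cdot,\cdot)$, $0<t<T$, be bilinear forms on $V$ which are
measurable in $t$, uniformly bounded, and satisfy
$b(t;v,v)\ge c\|v\|_V^2-C\|v\|_H^2$ for some $c,C>0$. For every
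$F\in L^2(0,T;V^*)$ there is a unique $w\in L^2(0,T;V)\cap C([0,T];H)$ with
$w'\in L^2(0,T;V^*)$ and $w(0)=0$ such that, for a.e.\ $t$,
\[
  \langle w'(t),v\rangle+b(t;w(t),v)=\langle F(t),v\rangle
  \quad\text{for all }v\in V.
\]
For all $\tau\in[0,T]$ it satisfies the energy identity
\begin{equation}\label{energy}
  \frac12\|w(\tau)\|_H^2+\int_0^\tau b(t;w(t),w(t))\,dt
  =\int_0^\tau\langle F(t),w(t)\rangle\,dt.
\end{equation}
\end{proposition}

\section{The forward problem}\label{sec: forward}

By \eqref{bounds}, Proposition~\ref{prop: Lions} applies to
$V=\widetilde H^s(\Omega)$, $H=L^2(\Omega)$ and $b=B_\gamma$, with
$c=C=\gamma_0$. No Poincar\'e inequality is needed.

\begin{definition}[Weak solutions]\label{def: solution}
For $f\in C_c^\infty((\Omega_e)_T)$, the solution of \eqref{equation} is
$u_f:=f+w$, where $w$ is given by Proposition~\ref{prop: Lions} with
$\langle F(t),v\rangle:=-B_\gamma(t;f(t),v)$.
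\end{definition}

As $f$ vanishes in $\Omega_T$, this is the usual variational formulation of
\eqref{equation}. Integration by parts in $t$ shows that $u_f$ is the weak
solution considered in \cite{LRZ25}, so \eqref{DN} is the DN map of that paper.

\begin{lemma}[Pulse estimate]\label{lem: pulse}
For every $\phi\in C_c^\infty(\Omega_e)$ there is a constant $M$ such that, for
all $\eta\in C_c^\infty((0,T))$ and $f(x,t)=\eta(t)\phi(x)$,
\begin{equation}\label{pulse}
  \left|\langle\Lambda_\gamma f,f\rangle
  -\int_0^T\eta(t)^2B_\gamma(t;\phi,\phi)\,dt\right|
  \le2M^2\|\eta\|_{L^1}^2.
\end{equation}
\end{lemma}

\begin{proof}
The compact set $\supp\phi$ has positive distance from $\overline\Omega$. Hence
\eqref{separated bound} holds with one constant $M$ for all
$v\in\widetilde H^s(\Omega)$ and all $t$. Let $w=u_f-f$ and set
\[
  S:=\max_{0\le\tau\le T}\|w(\tau)\|_{L^2},\qquad
  R(\tau):=\int_0^\tau\eta(t)B_\gamma(t;\phi,w(t))\,dt.
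\]
Then $|R(\tau)|\le MS\|\eta\|_{L^1}$. Since $B_\gamma(t;w,w)\ge0$, the energy
identity \eqref{energy} gives
\[
  \tfrac12\|w(\tau)\|_{L^2}^2\le-R(\tau)\le MS\|\eta\|_{L^1}.
\]
Taking the maximum over $\tau$, we obtain $S\le2M\|\eta\|_{L^1}$. By \eqref{DN},
the left side of \eqref{pulse} is $|R(T)|$, which is therefore at most
$2M^2\|\eta\|_{L^1}^2$.
\end{proof}

\section{Exterior determination}\label{sec: exterior}

\begin{proof}[Proof of Theorem~\ref{thm: exterior}]
\emph{Step 1. The energy forms agree.}
Fix $\rho\in C_c^\infty((-1,1))$ with $\int\rho^2=1$. For $t_0\in(0,T)$ and small
$\eps>0$, let $\eta_\eps(t):=\eps^{-1/2}\rho((t-t_0)/\eps)$. Then $\eta_\eps^2$
is an approximate identity at $t_0$, while
$\|\eta_\eps\|_{L^1}^2=\eps\|\rho\|_{L^1}^2\to0$. For $\phi\in C_c^\infty(W)$,
Lemma~\ref{lem: pulse} thus gives
\begin{equation}\label{reconstruction}
  B_{\gamma_j}(t_0;\phi,\phi)=\lim_{\eps\to0}
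  \big\langle\Lambda_{\gamma_j}(\eta_\eps\phi),\eta_\eps\phi\big\rangle
\end{equation}
at every Lebesgue point $t_0$ of the bounded function
$t\mapsto B_{\gamma_j}(t;\phi,\phi)$. By \eqref{same DN},
\[
  B_{\gamma_1}(t;\phi,\phi)=B_{\gamma_2}(t;\phi,\phi)\quad\text{for a.e.\ }t.
\]
Apply this to a countable subset of $C_c^\infty(W)$ that is dense for the $H^s$
norm. By \eqref{bounds}, the equality then holds for all $\phi\in C_c^\infty(W)$
and all $t$ outside a single null set. Polarization gives \eqref{same form}.

\medskip
\emph{Step 2. The conductivities agree in $W$.}
Fix $t$ for which \eqref{same form} holds, and write
$a_j:=\gamma_j^{1/2}(\cdot,t)$. If $\phi,\psi\in C_c^\infty(W)$ are supported in
disjoint open balls $U_1,U_2\subset W$, then \eqref{separated formula} gives
\[
  \int_{U_1\times U_2}\big(a_1(x)a_1(y)-a_2(x)a_2(y)\big)K(x-y)
  \phi(x)\psi(y)\,dxdy=0.
\]
The functions $\phi,\psi$ are arbitrary and $K>0$, so the first factor vanishes
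a.e.\ in $U_1\times U_2$. Countably many such products cover $W\times W$ minus
the diagonal. Hence
\[
  a_1(x)a_1(y)=a_2(x)a_2(y)\quad\text{for a.e.\ }(x,y)\in W\times W.
\]
Let $U\subset W$ be any ball. Integrating over $U\times U$ gives
$\int_Ua_1=\int_Ua_2>0$. Integrating over $y\in U$ alone then gives $a_1=a_2$
a.e.\ in $W$.
\end{proof}

\section{The global uniqueness}\label{sec: global}

\subsection{Uniqueness for Riesz potentials}

\begin{lemma}\label{lem: Riesz}
Let $U\subset\R^n$ be an open ball and $h\in L^\infty(\R^n\setminus U)$. For
$\mu>n$ put
\[
  P_\mu(x):=\int_{\R^n\setminus U}h(y)|x-y|^{-\mu}\,dy,\qquad x\in U.
\]
Each $P_\mu$ is smooth in $U$. If $P_\lambda=0$ in $U$ for some $\lambda>n$, then
$h=0$ a.e.
\end{lemma}

\begin{proof}
For $x$ in a compact subset of $U$ and $y\notin U$, every $x$-derivative of the
kernel is $O((1+|y|)^{-\mu})$. We may therefore differentiate under the integral
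sign, and we find
\[
  \Delta P_\mu=\mu(\mu+2-n)P_{\mu+2}.
\]
The factor is positive, so $P_{\lambda+2k}=0$ in $U$ for $k=0,1,2,\dots$

Fix $x\in U$ and let $d:=\dist(x,\partial U)$. We have shown that
\begin{equation}\label{moments}
  \int_{\R^n\setminus U}h(y)|x-y|^{-\lambda}\,\Phi\big(|x-y|^{-2}\big)\,dy=0
\end{equation}
for every polynomial $\Phi$. The function $h(y)|x-y|^{-\lambda}$ is integrable
over $\R^n\setminus U$, so by the Weierstrass theorem \eqref{moments} holds for
every $\Phi\in C([0,d^{-2}])$. The choice $\Phi(r)=r^{-\lambda/2}e^{-1/r}$,
$\Phi(0)=0$, gives
\[
  \int_{\R^n\setminus U}h(y)e^{-|x-y|^2}\,dy=0.
\]
Thus the entire function
\[
  G(\zeta):=\int_{\R^n\setminus U}h(y)e^{-|y|^2}e^{2\zeta\cdot y}\,dy,
  \qquad\zeta\in\mathbb C^n,
\]
vanishes on the real open set $U$, and hence identically. But $G(-i\xi/2)$,
$\xi\in\R^n$, is the Fourier transform of the integrable function
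$h(y)e^{-|y|^2}$, extended by zero to $U$. Therefore $h=0$ a.e.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: global}}

\begin{proof}
Fix an open ball $U\subset W$ and a time $t$ at which the conclusions of
Theorem~\ref{thm: exterior} hold. Write $a_j:=\gamma_j^{1/2}(\cdot,t)$ and
$h:=a_1-a_2$, so that $h$ is bounded and vanishes a.e.\ in $U$.

Let $\phi\in C_c^\infty(U)$. The integrands of $B_{\gamma_1}(t;\phi,\phi)$ and
$B_{\gamma_2}(t;\phi,\phi)$ agree a.e.\ when $x,y\in U$, and both vanish when
$x,y\notin U$. The two remaining regions contribute equally, so
\eqref{same form} becomes
\[
  0=C_{n,s}\int_Ua_1(x)\phi(x)^2P(x)\,dx,\qquad
  P(x):=\int_{\R^n\setminus U}\frac{h(y)}{|x-y|^{n+2s}}\,dy.
\]
The function $P$ is continuous in $U$ and $a_1>0$. If $P(x_0)\ne0$ for some
$x_0\in U$, a nonzero $\phi$ supported close to $x_0$ would contradict this
identity. Hence $P=0$ in $U$, and Lemma~\ref{lem: Riesz} with $\lambda=n+2s$
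shows that $h=0$ a.e.\ outside $U$ as well.

Thus $\gamma_1(\cdot,t)=\gamma_2(\cdot,t)$ a.e.\ in $\R^n$ for a.e.\ $t$. By
Fubini's theorem, $\gamma_1=\gamma_2$ a.e.\ in $\R^n_T$.
\end{proof}

\begin{remark}
The proof is local in time: if \eqref{same DN} is known only for $f$ supported in
$W\times I$, where $I\subset(0,T)$ is an open interval, it gives
$\gamma_1=\gamma_2$ a.e.\ in $\R^n\times I$. Like the theorem of \cite{LRZ25}, it
requires the data to be applied and observed on a common open set. We make no
claim about disjoint measurement sets.
\end{remark}

\end{document}
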